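\documentclass[oneside,notitlepage,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\K}{\mathbb K}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\separator}{\begin{center}$*\quad*\quad*$\end{center}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
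\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The weak Ramsey property and generic points\\ of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct an $\omega$-categorical structure whose automorphism group has a non-metrizable universal minimal flow with a comeager orbit. Hence Roelcke precompactness and the generic point property, each known to be insufficient for metrizability, remain insufficient together. The main tool is the weak Ramsey property, which we prove for a class of recursively nested trees.

\emph{Keywords:} Universal minimal flow, comeager orbit, oligomorphic group, the weak Ramsey property.

\emph{2020 AMS Subject Classification:} 37B05, 22F50, 05D10, 03C15.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper starts from the method by which Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} compute universal minimal flows. A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff space with a continuous action of $G$. It is \emph{minimal} if all orbits are dense. One minimal flow, denoted by $M(G)$, maps equivariantly onto all the others, and $G$ is \emph{extremely amenable} if $M(G)$ is a point.

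In the basic case the method runs as follows. Let $G$ be the automorphism group of a countable homogeneous structure $\K$. One expands the finite substructures of $\K$, each in finitely many ways, so that the expanded class has the Ramsey property and the space $X$ of all expansions of $\K$ is a minimal flow. Then $X$ is $M(G)$~\cite{KPT,NVT}. For example, a pure set is expanded by linear orders, and the orders isomorphic to the rationals form a comeager orbit in $X$. This picture is typical: if $G$ is Polish and $M(G)$ is metrizable, then $M(G)$ has a comeager orbit~\cite{Zucker16,BMT}.

Two conditions have been proposed as sufficient for the metrizability of $M(G)$, see \cite{MNT,BMT}. The first is \emph{Roelcke precompactness}: for every neighborhood $V$ of the identity there is a finite set $F$ with $G=VFV$. The standard examples are the \emph{oligomorphic} groups, that is, permutation groups of a countable set with finitely many orbits on $n$-tuples for every $n$. The closed ones are the automorphism groups of $\omega$-categorical structures. Using Hrushovski's sparse graphs, Evans, Hubi\v cka and Ne\v set\v ril~\cite{EHN} found an oligomorphic group with non-metrizable $M(G)$. In their example $M(G)$ has no comeager orbit. Further obstructions to precompact Ramsey expansions appear in the recent preprint~\cite{BHJN}.

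The second condition is the existence of a comeager orbit in $M(G)$, known as the \emph{generic point property}~\cite{AKL}. Kwiatkowska~\cite{Kwiatkowska} showed that it is not sufficient either, using homeomorphism groups of Wa\.zewski dendrites with infinitely many orders of branching. Basso and Tsankov~\cite{BT} gave more examples, and the general theory is developed in \cite{Zucker21,BZ}. These dendrite groups are sometimes described as Roelcke precompact, but they are not (Remark~\ref{rm:dendrites}). To our knowledge it has remained open whether the two conditions together imply metrizability. We show that they do not.

Our tool is the \emph{weak Ramsey property} of Barto\v s, Bice, Dasilva Barbosa and Kubi\'s~\cite{BBDK}, in which one colors only those embeddings of a structure $A$ that extend to a suitably chosen larger structure $A'$. They proved that it is equivalent to extreme amenability of the automorphism group of the generic object. We exploit the fact that different choices of $A'$ may carry incompatible information about $A$, and that there may be infinitely many such choices. A class can therefore have finitely many structures of each size while its generic object has infinitely many types of pairs.

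\begin{mainthm}\label{thm:main}
There is a countable $\omega$-categorical structure $\K$ whose automorphism group $G$ has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item $M(G)$ has a comeager orbit.
\item $M(G)$ is not metrizable.
\end{enumerate}
Moreover, $M(G)$ is strongly proximal, it is an almost one-to-one extension of an explicit metrizable flow, and every extremely amenable subgroup of $G$ has infinitely many orbits on pairs.
\end{mainthm}

The structure $\K$ is the set of leaves of a tree in which every node has three branches. The leaves in two of these branches carry another tree of the same kind, and so on. Each passage through a node discards a branch, so $n$ leaves reach only boundedly deep, and $\K$ is $\omega$-categorical. An expansion of $\K$ chooses an end in each of the trees. Two leaves and an end determine a node. If the discarded branch is the one containing the end, then both leaves survive into the next tree, which has an end of its own. This can continue for any finite number of steps, and that number is an invariant of the pair.

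The single trees are labeled versions of Cameron's boron trees~\cite{Cameron}, and expanding a tree by an end is the device used in \cite{Kwiatkowska,BT}. The idea of nesting trees at their nodes while omitting a special branch comes from the limits of $D$-relations of Almazaydeh and Macpherson~\cite{AM}. There the next tree lives on the set of branches and the levels are densely ordered. Here it is an independent tree on the leaves and the levels are discrete.

\separator

Section~2 fixes the setup and states the results we quote. Section~3 derives a comeager orbit in $M(G)$ from the weak Ramsey property and gives a criterion for non-metrizability. That part is close to arguments in \cite{Kwiatkowska,Zucker21}. Section~4, which contains the new work, constructs the nested trees and proves Theorem~\ref{thm:main}.

\section{Preliminaries}

We write $[N]$ for $\{1,\dots,N\}$. Automorphism groups carry the topology of pointwise convergence.

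\subsection{The setup}

Our structures are defined recursively, so it is convenient to describe them without a language.

\begin{df}
A \emph{class} $\fC$ assigns to every finite set $P$ a nonempty finite set $\fC[P]$ of \emph{structures on $P$}, with exactly one structure on $\emptyset$. It also assigns to every injection $f\colon P\to Q$ a pull-back map $f^*\colon\fC[Q]\to\fC[P]$, functorially. If $f$ is an inclusion, we write $B|P$ for $f^*B$ and say that $B$ \emph{extends} $B|P$. An injection $f$ is an \emph{embedding} $A\to B$ if $f^*B=A$. The set of such embeddings is $\fC(A,B)$. The class is \emph{directed} if any two of its structures embed into a third.
\end{df}

Taking one $n$-ary relation symbol for each structure on $[n]$ turns $\fC$ into a hereditary class of finite relational structures. A structure on a countable set is a coherent family of structures on its finite subsets.

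Let $\fK$ be a class with the amalgamation property, let $\K$ be its \fra\ limit, and put $G:=\aut(\K)$. Recall that $\K$ is homogeneous and has the \emph{extension property}: for finite $Q\subseteq\K$, every finite extension of $\K|Q$ embeds into $\K$ over $Q$. Since the sets $\fK[P]$ are finite, $G$ is oligomorphic and $\K$ is $\omega$-categorical.

\begin{con}[The flow of expansions]
An \emph{expansion} of $\fK$ is a class $\fS$ with \emph{reduct} maps $\fS[P]\to\fK[P]$ that commute with pull-backs. Let $X$ be the set of all $\fS$-structures on the underlying set of $\K$ whose reduct is $\K$. As a closed subset of the product of the finite sets $\fS[Q]$, it is a compact metrizable space on which $G$ acts continuously. We shall consider two conditions.
\begin{enumerate}
\item[(E1)] If $B\in\fK[Q]$ and $P\subseteq Q$, then every expansion of $B|P$ extends to an expansion of $B$.
\item[(E2)] Every member of $\fS$ embeds into every $\xi\in X$.
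\end{enumerate}
\end{con}

\begin{observation}\label{obs:place}
Assume (E1). Let $Q\subseteq\K$ be finite, let $B\in\fS[Q]$ expand $\K|Q$, and let $e\colon B\to D$ be an embedding in $\fS$. Then there are $\xi\in X$ and an embedding $h\colon D\to\xi$ such that $h\circ e$ is the identity on $Q$. In particular, $\xi|Q=B$. Indeed, the extension property embeds the reduct of $D$ into $\K$ over $Q$, and (E1) extends the resulting expansion step by step to all of $\K$.

If (E2) holds as well, then $\fS$ is directed, and the homogeneity of $\K$ shows that $X$ is a minimal flow.
\end{observation}

We use two standard facts from dynamics. By Effros' theorem~\cite{Effros}, if a Polish group $G$ acts continuously on a Polish space and the orbit of $\xi$ is non-meager, then this orbit is $G_\delta$ and the natural map $G/G_\xi\to G\xi$ is a homeomorphism. Secondly, every equivariant continuous self-map of $M(G)$ is an isomorphism. Hence so is every equivariant continuous map from a minimal flow to $M(G)$.

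\subsection{Weak \fra\ theory}

\begin{df}
Let $\alpha\colon A\to A'$ be an embedding in a class $\fS$, and put $\fS(\alpha,B):=\fS(A',B)\circ\alpha$.
\begin{itemize}
\item $\alpha$ is \emph{amalgamable} if for all embeddings $f,g$ with domain $A'$ there are embeddings $f',g'$ with $f'\circ f\circ\alpha=g'\circ g\circ\alpha$.
\item $\alpha$ is a \emph{Ramsey arrow} if for all $B$ and $k$ there is $C$ such that every $k$-coloring of $\fS(\alpha,C)$ is constant on $e\circ\fS(\alpha,B)$ for some $e\colon B\to C$.
\end{itemize}
The class has the \emph{weak Ramsey property} if every $A$ is the domain of a Ramsey arrow. We call $A$ a \emph{Ramsey object} if its identity is a Ramsey arrow. The class has the \emph{Ramsey property} if all its objects are Ramsey.

A countable $\fS$-structure $U$ is \emph{generic} if every member of $\fS$ embeds into it and it is \emph{weakly injective}: for every $f\colon A\to U$ there is $e\colon A\to A'$ in $\fS$ such that for every $g\colon A'\to C$ in $\fS$ there is $h\colon C\to U$ with $h\circ g\circ e=f$.
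\end{df}

The next theorem collects Lemma~3.2, Theorem~2.21, Remark~2.22 and Corollary~3.16 of \cite{BBDK}, specialized to our setting. For (ii) see also \cite{Kubis}.

\begin{theorem}\label{thm:BBDK}
Let $\fS$ be a directed class with the weak Ramsey property.
\begin{enumerate}
\item Every Ramsey arrow is amalgamable.
\item There is a generic $\fS$-structure $U$, unique up to isomorphism.
\item $\aut(U)$ is extremely amenable.
\end{enumerate}
\end{theorem}

\subsection{Two tools from Ramsey theory}

The first tool is the usual product argument.

\begin{lemma}\label{lm:product}
Let $\mathcal A$ be a finite family of Ramsey objects in a class. For all $B_1,\dots,B_N$ and $k$ there are $C_1,\dots,C_N$ with the following property. For every $k$-coloring of the tuples $(f_j\colon A_j\to C_j)_{j\in[N]}$ with $A_j\in\mathcal A$, there are $e_j\colon B_j\to C_j$ such that, for $f_j\colon A_j\to B_j$, the color of $(e_j\circ f_j)_j$ depends only on $(A_j)_j$.
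\end{lemma}

\begin{proof}
For $N=1$ apply the Ramsey property once for each member of $\mathcal A$. For $N>1$ choose $C_1,\dots,C_{N-1}$ by induction for $k^{|\mathcal A|}$ colors. Then choose $C_N$ for the colorings that assign to an arrow the list of colors of all tuples ending with it. Given a coloring, find $e_N$ first and the other $e_j$ afterwards.
\end{proof}

A surjection $r\colon\Omega'\to\Omega$ of finite linear orders is \emph{rigid} if the map $w\mapsto\min r^{-1}(w)$ is increasing. Rigid surjections are closed under composition. The second tool is the dual Ramsey theorem.

\begin{theorem}[Graham--Rothschild \cite{GR}]\label{thm:GR}
For all nonempty finite linear orders $\Omega,\Omega'$ and every $k$ there is $N$ with the following property. For every $k$-coloring of the rigid surjections $[N]\to\Omega$ there is a rigid surjection $s\colon[N]\to\Omega'$ such that all maps $\rho\circ s$, where $\rho\colon\Omega'\to\Omega$ is a rigid surjection, have the same color.
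\end{theorem}

\section{Main results}

Throughout this section, $\fK$ is a class with the amalgamation property and $\fS$ is an expansion of $\fK$ that satisfies (E1) and (E2) and has the weak Ramsey property. The symbols $\K$, $G$, $X$ are as above.

\subsection{The generic expansion}

Weak amalgamation is known to produce comeager orbits, see \cite{KR} and \cite[\S 2.4]{EHN}. We give the argument in the form we need.

\begin{lemma}\label{lm:generic}
The flow $X$ has a comeager orbit, and the stabilizers of its points are extremely amenable.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:place}, $\fS$ is directed, so Theorem~\ref{thm:BBDK} applies. We define two countable families of dense open subsets of $X$.

For finite $P\subseteq\K$, consider the set of all $\xi$ such that the inclusion $\xi|P\to\xi|P'$ is amalgamable for some finite $P'\supseteq P$. This set is open. To see that it is dense, let $B$ expand $\K|Q$ for a finite $Q\supseteq P$. There is an amalgamable arrow $B\to D$, and its restriction to $B|P$ is also amalgamable. Observation~\ref{obs:place} gives a point $\xi$ of our set with $\xi|Q=B$.

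Next, let $P\subseteq P'\subseteq\K$ be finite, let $A'$ be an expansion of $\K|P'$ such that the inclusion $A'|P\to A'$ is amalgamable, and let $g\colon A'\to C$ be an embedding in $\fS$. Up to isomorphism of $C$ there are countably many such data. Consider the set of all $\xi$ such that either $\xi|P'\neq A'$, or there is $h\colon C\to\xi$ with $h\circ g$ equal to the identity on $P$. This set is open. To see that it is dense, let $B$ expand $\K|Q$ for a finite $Q\supseteq P'$. We may assume that $B|P'=A'$. Amalgamate $B$ and $C$ over $P$, and apply Observation~\ref{obs:place} to the embedding of $B$ into the amalgam.

Every $\xi$ lying in all these sets is weakly injective, and hence generic by (E2). Any two such points are isomorphic, and an isomorphism between them is an element of $G$. So a single orbit contains a comeager set. The stabilizer of a point $\xi$ of this orbit is $\aut(\xi)$, which is extremely amenable.
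\end{proof}

\subsection{The universal minimal flow}

Fix a point $\xi$ of the comeager orbit and let $H$ be its stabilizer.

\begin{lemma}\label{lm:graph}
Let $Y$ be a $G$-flow, let $y\in Y$ be fixed by $H$, and let $Z_y$ be the closure of $G(\xi,y)$ in $X\times Y$. Then $Z_y$ is minimal, the projection $Z_y\to X$ is one-to-one over $G\xi$, and the orbit $G(\xi,y)$ is a dense $G_\delta$ subset of $Z_y$.
\end{lemma}

\begin{proof}
By Effros' theorem the map $g\xi\mapsto gy$ is continuous on $G\xi$. Hence the only point of $Z_y$ over $g\xi$ is $(g\xi,gy)$. Thus $G(\xi,y)$ is the preimage of the $G_\delta$ set $G\xi$, and it is dense by definition. Every subflow of $Z_y$ projects onto the minimal flow $X$. It therefore contains $(\xi,y)$ and equals $Z_y$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Under the assumptions of this section the following hold.
\begin{enumerate}
\item $M(G)$ has a comeager orbit, and there is a factor map $M(G)\to X$ that is one-to-one over $G\xi$.
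\item If $H$ is not oligomorphic, then $M(G)$ is not metrizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H$ is extremely amenable, it fixes a point $m\in M(G)$. The flow $Z_m$ is minimal, so its projection to $M(G)$ is an isomorphism. Claim (i) now follows from Lemma~\ref{lm:graph}.

For (ii), since $G$ is oligomorphic, some $G$-orbit $O\subseteq\K^n$ splits into infinitely many $H$-orbits. Let $S\subseteq O$ be $H$-invariant. Then $y:=(m,1_S)$ is an $H$-fixed point of $M(G)\times2^O$, and the projection $Z_y\to M(G)$ is again an isomorphism. Composing its inverse with the projection to $2^O$, we get an equivariant continuous map $\pi_S\colon M(G)\to2^O$ with $\pi_S(m)=1_S$.

Fix $a\in O$. The clopen set $\{z:\pi_S(z)(a)=1\}$ contains $gm$ if and only if $g^{-1}a\in S$, so it determines $S$. Hence $M(G)$ has uncountably many clopen subsets, whereas a compact metrizable space has only countably many.
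\end{proof}

\section{Application to nested trees}

We now construct classes $\fK$ and $\fS$ to which both parts of Theorem~\ref{thm:criterion} apply.

\subsection{Extensions and amalgamations}

\begin{df}[Trees]
A \emph{tree on} a finite set $P$ with $|P|\geq2$ is a finite connected acyclic graph whose set of leaves is $P$ and whose other vertices, called \emph{nodes}, have degree three. The three edges at each node are numbered $0,1,2$, independently at the two ends of an edge. On a set with at most one element there is a single trivial tree.

For a node $v$, the \emph{branch} $v[i]$ is the set of leaves reached through the edge numbered $i$. Trees are considered up to renaming of nodes, so a tree is determined by its partitions $(v[0],v[1],v[2])$. A tree on $P$ with $|P|\geq2$ has $|P|-2$ nodes.

For $Q\subseteq P$, the restriction $T|Q$ is the subtree spanned by $Q$, with vertices of degree two suppressed. Its nodes are those nodes of $T$ whose three branches all meet $Q$.
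\end{df}

A one-point extension of a tree with at least two leaves is obtained by subdividing an edge, attaching the new leaf there, and numbering the edges at the new node.

\begin{df}[Nested trees]
A \emph{nested tree} $A$ on $P$ consists of a tree $T$ on $P$, its \emph{top tree}, together with a nested tree $A_v$ on
\[
P_v:=P\setminus v[0]
\]
for every node $v$ of $T$. This is a recursion on $|P|$, since $v[0]\neq\emptyset$. The restriction $A|Q$ has top tree $T|Q$ and carries $A_v|(Q\cap P_v)$ at each node $v$ of $T|Q$. We denote the class of nested trees by $\fK$.

The \emph{addresses} of $A$ are defined recursively. The empty sequence is an address, with $A_\emptyset:=A$. If $c$ is an address and $v$ is a node of the top tree of $A_c$, then $cv$ is an address, with $A_{cv}:=(A_c)_v$. We write $P_c$ for the underlying set of $A_c$ and $T_c$ for its top tree.
\end{df}

By induction, $\fK[P]$ is finite and nonempty. It is a singleton when $|P|\leq2$. Every address of $A|Q$ is naturally an address of $A$.

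\begin{lemma}\label{lm:onepoint}
Let $A\in\fK[P]$ and $x\notin P$. Let $\mathcal C$ be a set of addresses of $A$, closed under initial segments. For each $c\in\mathcal C$ let $T'_c$ be a tree on $P_c\cup\{x\}$ extending $T_c$, such that $x\notin v[0]$ in $T'_c$ whenever $cv\in\mathcal C$. Then $A$ extends to a nested tree on $P\cup\{x\}$ that has the tree $T'_c$ at every $c\in\mathcal C$.

In particular, taking $\mathcal C=\emptyset$, every nested tree extends to every finite superset.
\end{lemma}

\begin{proof}
We use induction on $|P|$. As the top tree take $T'_\emptyset$, or any extension of $T_\emptyset$ if $\mathcal C$ is empty. Let $v$ be a node of $T_\emptyset$. If $x\in v[0]$, keep $A_v$. Otherwise extend $A_v$ by the induction hypothesis, applied to $\{c:vc\in\mathcal C\}$. At the new node, if there is one, put any nested tree.
\end{proof}

\begin{prop}
The class $\fK$ has the amalgamation property.
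\end{prop}

\begin{proof}
It suffices to show that two extensions $B\in\fK[P\cup\{x\}]$ and $C\in\fK[P\cup\{y\}]$ of $A\in\fK[P]$, with $x\neq y$, have a common extension to $P\cup\{x,y\}$. We use induction on $|P|$. If $|P|\leq1$, any nested tree on this set will do.

Otherwise, perform both one-point extensions of the top tree of $A$. If they subdivide the same edge, place the two new nodes one after the other. At a node $v$ of $A$ take a common extension of $B_v$ and $C_v$. It exists by induction if both properly extend $A_v$, and trivially otherwise. The node $u$ adjacent to $x$ is not a node of the restriction to $P\cup\{y\}$, so there we may take any extension of $B_u$ to the required set. The node adjacent to $y$ is treated symmetrically.
\end{proof}

From now on $\K$ is the \fra\ limit of $\fK$ and $G=\aut(\K)$.

\subsection{Orientations}

\begin{df}[Oriented nested trees]
A \emph{rooted tree} on $P$ is a tree on $P\cup\{\infty\}$, where $\infty$ is a new symbol. An \emph{orientation} of a tree $T$ on $P$ selects one branch at each node, in such a way that for some rooted tree extending $T$ the selected branches are those containing $\infty$. If $|P|\geq2$, this means that all nodes point towards one edge of $T$.

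An \emph{oriented nested tree} is a nested tree together with an orientation of every tree $T_c$. These form a class $\fS$, which is an expansion of $\fK$. Let $X$ be the corresponding flow.
\end{df}

An orientation of $T|Q$ extends to $T$: if it points to an edge of $T|Q$, point to any edge of $T$ on the corresponding path. Applying this at every address gives (E1). Together with Lemma~\ref{lm:onepoint}, it also shows that oriented nested trees extend to all finite supersets. The next proposition gives (E2), by taking $\mu$ to be a point mass.

\begin{prop}\label{prop:minimal}
Let $A\in\fS[P]$, let $\mu$ be a Borel probability measure on $X$, and let $\varepsilon>0$. There is an embedding $g$ of the reduct of $A$ into $\K$ such that
\[
\mu\{\xi\in X:g^*\xi=A\}>1-\varepsilon.
\]
\end{prop}

\begin{proof}
After extending $A$ we may assume that $|P|\geq3$. Since addresses persist in extensions, we may speak of an address $c$ of $\K$, of its set $\K_c$, and of the tree that $c$ carries on each finite subset of $\K_c$. Every $\xi\in X$ orients these trees coherently.

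\emph{Step 1. Every finite tree embeds into the tree at any address $c$ of $\K$.}
Let $Q\subseteq\K$ be a finite set with at least two points such that $c$ is an address of $\K|Q$. Consider any one-point extension of the tree on $Q_c$. Apply Lemma~\ref{lm:onepoint} to the initial segments of $c$, placing the new leaf in branch $1$ of each node occurring in $c$. By the extension property of $\K$, the given extension is realized by a point of $\K_c$. Every one-point extension of a restriction of a tree is induced by a one-point extension of the whole tree. So we can build a copy of any finite tree one leaf at a time.

\emph{Step 2. Let $T$ be an oriented tree with at least two leaves, let $c$ be an address of $\K$, and let $n\geq2$. There is an embedding $f$ of the underlying tree of $T$ into the tree at $c$ such that the set of those $\xi$ for which $f$ does not preserve the orientation has measure at most $1/n$.}
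Let $R$ be a rooted tree inducing the orientation of $T$. Take any tree with $n$ leaves and replace each leaf by a copy of $R$, identifying the edge that led to the leaf with the edge of $R$ that leads to $\infty$. Embed the result by Step~1. Each $\xi$ directs its nodes towards a single edge, and this edge is a non-attaching edge of at most one of the $n$ copies. In all other copies the nodes point to the attaching edge, so these copies are oriented correctly. Hence some copy fails with probability at most $1/n$.

\emph{Step 3.}
Choose $n\geq 2$ such that $A$ has fewer than $\varepsilon n$ addresses. For each address $c$ of $A$ we recursively choose an address $\hat c$ of $\K$ and an embedding $f_c$ of $T_c$ into the tree at $\hat c$, as in Step~2. We put $\hat\emptyset:=\emptyset$ and $\widehat{cv}:=\hat c\,f_c(v)$. The map $c\mapsto\hat c$ is injective. Let $Q$ be the union of the ranges of all $f_c$, so that every $\hat c$ is an address of $\K|Q$.

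Fix $x\in P$ and apply Lemma~\ref{lm:onepoint} to $\K|Q$ and $\mathcal C:=\{\hat c:x\in P_c\}$. In the tree at $\hat c$ attach the new leaf on the edge leading to $f_c(x)$. The hypothesis of the lemma holds, because $x\in P_{cv}$ implies $f_c(x)\notin f_c(v)[0]$. Let $g(x)\in\K$ realize this extension. Whenever $x\in P_c$, the points $g(x)$ and $f_c(x)$ then lie in the same branch of $f_c(v)$, for every node $v$ of $T_c$.

Any two leaves of $T_\emptyset$ are separated by a node, so $g$ is injective. By induction on the length of $c$ we have $g^{-1}(\K_{\hat c})=P_c$. The nodes $f_c(v)$ split $g(P_c)$ just as the nodes $v$ split $P_c$, and by counting they are all the nodes of the tree on $g(P_c)$. Hence $g$ is an embedding of nested trees that sends $c$ to $\hat c$. We have $g^*\xi=A$ whenever all $f_c$ preserve the orientation, and this happens with probability greater than $1-\varepsilon$.
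\end{proof}

\subsection{Towers}

An orientation does not record the node at which $\infty$ is attached, nor anything nested at that node. We now add this information. The resulting objects play the role of the trees with decided splitting degrees in \cite[\S 4.3]{BBDK}, except that a fixed finite set carries infinitely many of them.

\begin{df}[Towers]
A \emph{tower} $t$ on $P$ consists of a rooted tree $R$ on $P$ together with a tower $t_v$ on $P_v:=P\setminus v[0]$ for every node $v$ of $R$. Now $v[0]$ may be $\{\infty\}$, so the recursion need not stop.

Formally, let $\fD_1$ be the class of rooted trees, where restriction to $Q$ means restriction to $Q\cup\{\infty\}$. A member of $\fD_{d+1}[P]$ is a rooted tree on $P$ with a member of $\fD_d[P_v]$ at each node $v$. Restrictions are defined as for nested trees. A tower is a sequence of \emph{truncations} $t^{(d)}\in\fD_d[P]$, each obtained from the next by forgetting the deepest trees. Every member of $\fD_d$ is a truncation of a tower. A tower is \emph{terminating} if it has finitely many nodes in total.

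The \emph{shadow} $\sh(t)\in\fS[P]$ has the top tree obtained from $R$ by deleting $\infty$, oriented towards $\infty$, and it carries $\sh(t_v)$ at each node $v$ of this tree.
\end{df}

At the nodes used in the shadow we have $P_v\neq P$. By induction on $|P|$, the shadow is therefore well defined, it commutes with pull-backs, and it depends only on $t^{(d)}$ when $d\geq|P|$.

\begin{lemma}\label{lm:shadow}
Every oriented nested tree is the shadow of a terminating tower.
\end{lemma}

\begin{proof}
Let $A\in\fS[P]$ and use induction on $|P|$, the case $|P|\leq1$ being trivial. Attach $\infty$ to the top tree so as to induce its orientation. Number the edges at the new node $w$ so that $\infty\notin w[0]$. At each old node $v$ take a terminating tower with shadow $A_v$. Since $P_w\neq P$, there is also some terminating tower on $P_w$, which we put at $w$.
\end{proof}

\begin{df}
Let $t$ be a tower on $P$ and let $P'\supseteq P$. We say that $A'\in\fS[P']$ \emph{decides} $t$ if every tower with shadow $A'$ restricts to $t$ on $P$. By Lemma~\ref{lm:shadow}, $A'$ then extends $\sh(t)$.
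\end{df}

\begin{lemma}\label{lm:decide}
Every terminating tower is decided by some oriented nested tree.
\end{lemma}

\begin{proof}
Let $t$ be a terminating tower on $P$ with rooted tree $R$. We use induction on the total number of nodes. If $|P|\leq1$, there is only one tower on $P$. Otherwise, for each node $v$ of $R$ choose $E_v\in\fS[P_v\cup Z_v]$ deciding $t_v$, where the sets $Z_v$ are disjoint from each other and from $P$. Take one more point $z$ and put $P':=P\cup\{z\}\cup\bigcup_vZ_v$.

Extend $R$ to a rooted tree $R'$ on $P'$ as follows. First attach $z$ on the edge leading to $\infty$. Then, for every $v$, attach the points of $Z_v$ in the branch $v[1]$. Let the top tree of $A'$ be $R'$ with $\infty$ deleted, oriented towards $\infty$. Every node $v$ of $R$ is a node of this tree, because $z$ lies in the same branch of $v$ as $\infty$. At such a node let $A'_v$ be an extension of $E_v$ to $P'\setminus v[0]$. At the other nodes choose the oriented nested trees arbitrarily.

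Let $s$ be a tower with shadow $A'$ and rooted tree $S$. Let $w$ be the neighbor of $\infty$ in $R$. In $A'$, the branch selected at $w$ contains $z$ and no point of $P$. Hence in $S$ this branch contains both $z$ and $\infty$, and no point of $P$. It follows that the restrictions of $S$ to $P\cup\{z\}$ and to $P\cup\{\infty\}$ have the same nodes, with $z$ and $\infty$ in the same branch at each of them. So the latter restriction is $R$, and its nodes are the nodes $v$ considered above. For each of them $\sh(s_v)=A'_v$ extends $E_v$, and therefore $s_v|P_v=t_v$. Thus $s|P=t$.
\end{proof}

We shall also need to pull back structures along maps that are not injective.

\begin{lemma}\label{lm:blowup}
Let $d\geq1$.
\begin{enumerate}
\item For every $B\in\fD_d[Q]$ and every map $f\colon P\to Q$ there is $A\in\fD_d[P]$ such that $f$ embeds $A|Z$ into $B$ whenever $f$ is injective on $Z\subseteq P$.
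\item The class $\fD_d$ is directed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we use induction on $d$, and we may assume that $f$ is onto. In the rooted tree of $B$ replace each leaf $y\in Q$ by any rooted tree on $f^{-1}(y)$. A new node has two branches contained in one fiber of $f$, so it disappears on restriction to $Z\cup\{\infty\}$. This settles $d=1$. For $d>1$, an old node $v$ satisfies $P_v=f^{-1}(Q_v)$, and we equip it using the induction hypothesis. The new nodes are equipped arbitrarily.

Applying (i) to a retraction shows that members of $\fD_d$ extend to all finite supersets. For (ii), take two structures on disjoint nonempty sets and join their rooted trees at a new node adjacent to $\infty$. If $d>1$, extend the structure at each old node to the required set and equip the new node arbitrarily.
\end{proof}

\subsection{The weak Ramsey property}

We prove that every $\fD_d$ has the Ramsey property, beginning with single trees. At a node of a rooted tree, the two edges that do not lead towards $\infty$ determine a \emph{left} and a \emph{right} subtree, the left one having the smaller number.

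Fix two disjoint nonempty finite sets of labels, one for nodes and one for leaves other than $\infty$. We consider labeled rooted trees and label-preserving embeddings, regarding the number of the edge towards $\infty$ as part of the label of a node. A nonempty labeled rooted tree is then either a labeled leaf, or it has the form $\ell(A_0,A_1)$, with a top node labeled $\ell$ and subtrees $A_0,A_1$. An embedding of $\ell(A_0,A_1)$ consists of a node labeled $\ell$ and embeddings of $A_0$ and $A_1$ into its left and right subtree. This class is clearly directed. The next lemma is a labeled form of Deuber's theorem~\cite{Deuber}, and we include a proof.

\begin{lemma}\label{lm:trees}
The class of labeled rooted trees has the Ramsey property.
\end{lemma}

\begin{proof}
We may ignore the empty tree. First we prove a pigeonhole principle.
\begin{enumerate}
\item[(P)] For every label $\lambda$ and all $B_1,\dots,B_k$ there is $D$ such that for every $k$-coloring of the vertices of $D$ labeled $\lambda$ there are $i$ and a copy of $B_i$ in $D$ whose vertices labeled $\lambda$ all have color $i$.
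\end{enumerate}
We use induction on the total size of the $B_i$, the case $k=1$ being trivial. Suppose that some $B_i$ is a leaf. If its label is not $\lambda$, take $D=B_i$. If its label is $\lambda$, take $D$ that works for the other $k-1$ trees; either color $i$ occurs, or only the other colors are used.

Otherwise $B_i=\ell_i(B_i^0,B_i^1)$ for all $i$. Let $D'$ contain witnesses for all $2k$ lists obtained by replacing one $B_i$ by one $B_i^j$. Let $D$ contain $\ell_i(D',D')$ for all $i$, and suppose that a coloring of $D$ violates (P). Then every copy of $D'$ contains a copy of $B_i^j$ in color $i$, for all $i$ and $j$. If some $\ell_i$ differs from $\lambda$, we get $B_i$ in color $i$ inside $\ell_i(D',D')$. If all $\ell_i$ equal $\lambda$, we get the same for the color $i$ of the top node of a copy of $\lambda(D',D')$. This contradiction proves (P).

Now we show by induction that every $A$ is a Ramsey object. For a leaf this is (P). Let $A=\ell(A_0,A_1)$ and fix $k$. We claim that for every $D$ there is $C$ such that, for every $k$-coloring of the embeddings $A\to C$, there is a copy of $D$ in $C$ within which the color depends only on the image of the top node of $A$.

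If $D$ is a leaf, take $C=D$. If $D=\ell'(D_0,D_1)$, let $C_0,C_1$ work for $D_0,D_1$ by induction on $D$. Let $C_0',C_1'$ be given by Lemma~\ref{lm:product} for the family $\{A_0,A_1\}$ and the objects $C_0,C_1$. Put $C:=\ell'(C_0',C_1')$. Given a coloring, first pass to a copy of $\ell'(C_0,C_1)$ in which all embeddings using the top node have the same color. Every other embedding lies inside $C_0$ or inside $C_1$, so it remains to shrink each $C_j$ to $D_j$. This proves the claim.

Finally, given $B$, apply the claim to the tree $D$ provided by (P) for $\lambda=\ell$ and $B_1=\dots=B_k=B$.
\end{proof}

The difficulty in the next theorem is that a node of $B$ outside a copy of $A$ still induces a structure on leaves of that copy, and a coloring may use this structure. We remove this dependence by the dual Ramsey theorem, in the manner of the parameter-word proofs of structural Ramsey theorems~\cite{Promel}. The product construction is related to the one in~\cite{Bodirsky}.

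\begin{theorem}\label{thm:ramsey}
For every $d\geq1$ the class $\fD_d$ has the Ramsey property.
\end{theorem}

\begin{proof}
The case $d=1$ is contained in Lemma~\ref{lm:trees}. Assume the theorem for $d$, and let $A\in\fD_{d+1}[P]$, $B\in\fD_{d+1}[Q]$ and $k$ be given. We may assume that $P\neq\emptyset$ and that $A$ embeds into $B$. In this proof, a node of $A$ or $B$ means a node of its top rooted tree. We order the leaves and the nodes from left to right, placing each node between its two subtrees. Embeddings preserve these orders.

\emph{Step 1. Coding embeddings by rigid surjections.}
Put
\[
\Sigma(P):=\bigcup_{P'\subseteq P}\fD_d[P'].
\]
Order $\Sigma(P)$ first by the size of the underlying set, and then lexicographically by that set. Structures on the same $j$-element set are compared by a fixed linear order of the structures on $[j]$, transported along the increasing bijection. Define $\Sigma(Q)$ in the same way.

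An increasing injection $e\colon P\to Q$ induces a pull-back $e^*\colon\Sigma(Q)\to\Sigma(P)$ and an increasing push-forward $e_*\colon\Sigma(P)\to\Sigma(Q)$. The least $e^*$-preimage of $\sigma$ is $e_*\sigma$, because every other preimage has a larger underlying set.

Let $\Omega(A)$ be the linear order consisting of $\Sigma(P)$ followed by the nodes of $A$. For $w\in\Omega(A)$ define $\bar w\in\Sigma(P)$ by $\bar\sigma:=\sigma$ for $\sigma\in\Sigma(P)$ and $\bar v:=A_v$ for nodes $v$. Do the same for $B$. For an embedding $e\colon A\to B$ define $\rho_e\colon\Omega(B)\to\Omega(A)$ by
\[
\rho_e(w):=\begin{cases}
v&\text{if $w=e(v)$ for a node $v$ of $A$,}\\
e^*\bar w&\text{otherwise.}
\end{cases}
\]
The least preimage of $\sigma$ is $e_*\sigma$, and the only preimage of a node $v$ is $e(v)$. Hence $\rho_e$ is a rigid surjection. Since $e$ is an embedding,
\begin{equation}\label{eq:content}
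\overline{\rho_e(w)}=e^*\bar w\qquad\text{for all }w\in\Omega(B).
\end{equation}

\emph{Step 2. Construction of the witness.}
Let $N$ be given by Theorem~\ref{thm:GR} for $\Omega(A)$, $\Omega(B)$ and $k$. By Lemma~\ref{lm:blowup}(ii), choose $\Lambda\in\fD_d$ containing copies of all members of $\fD_d$ with at most $|Q|$ points. Let $m$ be the number of maps from the nodes of $A$ to $[N]$. Apply Lemma~\ref{lm:product} in $\fD_d$ to the family $\Sigma(P)$, to $N$ copies of $\Lambda$ and to $k^m$ colors. Call the resulting structures $\Lambda_1,\dots,\Lambda_N$.

We use $[N]$ as node labels and $\prod_j(\Lambda_j\cup\{*\})$ as leaf labels. A \emph{labeling} of $A$ is a pair $(\nu,\varphi)$, where $\nu$ maps the nodes of $A$ to $[N]$, and $\varphi=(\varphi_j)_{j\in[N]}$ consists of partial injections $\varphi_j$ from $P$ to $\Lambda_j$. It turns the top rooted tree of $A$ into a labeled rooted tree $A[\nu,\varphi]$. Here a node $v$ is labeled $\nu(v)$ and a leaf $x$ is labeled $(\varphi_j(x))_j$, with $*$ in place of undefined values. Note that $\varphi_j^*\Lambda_j\in\Sigma(P)$. Labelings of $B$ are defined in the same way.

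Let $D$ be a labeled rooted tree containing copies of all those with at most $|Q|$ leaves. Using Lemma~\ref{lm:trees}, let $C$ be given by the one-coordinate case of Lemma~\ref{lm:product} for the family of all $A[\nu,\varphi]$, for $D$, and for $k$ colors.

We turn $C$ into a member of $\fD_{d+1}$. Let $u$ be a node of $C$ labeled $j$. Map each leaf outside $u[0]$, other than $\infty$, to the $j$th coordinate of its label, or to any point of $\Lambda_j$ if that coordinate is $*$. Let $C_u$ be obtained from $\Lambda_j$ and this map by Lemma~\ref{lm:blowup}(i).

Call a labeling $(\nu,\psi)$ of $B$ \emph{faithful} if $\psi_{\nu(v)}^*\Lambda_{\nu(v)}=B_v$ for every node $v$. In that case every embedding $g\colon B[\nu,\psi]\to C$ of labeled trees is an embedding $B\to C$ in $\fD_{d+1}$. Indeed, the node $g(v)$ has label $\nu(v)$, and the map used to define $C_{g(v)}$ agrees on $g(Q_v)$ with the injection $\psi_{\nu(v)}\circ g^{-1}$.

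\emph{Step 3. Finding a monochromatic copy.}
Let $\chi$ be a $k$-coloring of $\fD_{d+1}(A,C)$. Extend it arbitrarily to all injections of $P$ into the underlying set of $C$. By the choice of $C$, there is a copy of $D$ in $C$ within which every embedding of $A[\nu,\varphi]$ has a color $\chi_1(\nu,\varphi)$ that depends only on $(\nu,\varphi)$.

Next color each $\varphi$ by the list $(\chi_1(\nu,\varphi))_\nu$. By the choice of the $\Lambda_j$, there are copies $\Lambda'_j\subseteq\Lambda_j$ of $\Lambda$ and a function $\chi_2$ such that
\[
\chi_1(\nu,\varphi)=\chi_2\bigl(\nu,(\varphi_j^*\Lambda_j)_j\bigr)
\]
whenever each $\varphi_j$ takes values in $\Lambda'_j$. By the choice of $\Lambda$, every element of $\Sigma(P)^N$ occurs here as the second argument.

For a rigid surjection $r$ from $[N]$ onto $\Omega(A)$ or $\Omega(B)$, put $\nu_r(v):=\min r^{-1}(v)$ for all nodes $v$. Color the rigid surjections $r\colon[N]\to\Omega(A)$ by
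\[
\chi_3(r):=\chi_2\Bigl(\nu_r,\bigl(\,\overline{r(j)}\,\bigr)_j\Bigr).
\]
By the choice of $N$, there is a rigid surjection $s\colon[N]\to\Omega(B)$ such that $\chi_3(\rho_e\circ s)$ is the same for all $e\colon A\to B$.

Choose partial injections $\psi_j$ from $Q$ to $\Lambda'_j$ with $\psi_j^*\Lambda_j=\overline{s(j)}$. The labeling $(\nu_s,\psi)$ is faithful, because $s(\nu_s(v))=v$. Let $g$ embed $B[\nu_s,\psi]$ into our copy of $D$. By Step~2, $g\in\fD_{d+1}(B,C)$.

Let $e\colon A\to B$ be any embedding. Then $g\circ e$ embeds $A[\nu_s\circ e,(\psi_j\circ e)_j]$ into the copy of $D$. Since $e(v)$ is the only $\rho_e$-preimage of a node $v$, we have $\nu_s\circ e=\nu_{\rho_e\circ s}$. By \eqref{eq:content},
\[
(\psi_j\circ e)^*\Lambda_j=e^*\,\overline{s(j)}=\overline{\rho_e(s(j))}.
\]
Hence $\chi(g\circ e)=\chi_3(\rho_e\circ s)$, which does not depend on $e$.
\end{proof}

\begin{cor}\label{cor:weak}
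The class $\fS$ of oriented nested trees has the weak Ramsey property.
\end{cor}

\begin{proof}
Let $A\in\fS$. By Lemmas~\ref{lm:shadow} and~\ref{lm:decide}, there are a terminating tower $t$ with shadow $A$ and an extension $A'$ of $A$ that decides $t$. We show that the inclusion $\alpha\colon A\to A'$ is a Ramsey arrow.

Let $B\in\fS[Q]$ and $k$ be given, and choose a tower $s$ with shadow $B$. For every $f'\colon A'\to B$ the tower $(f')^*s$ has shadow $A'$, so $(f'\circ\alpha)^*s=t$. Taking $d>|Q|$, we get
\[
\fS(\alpha,B)\subseteq\fD_d(t^{(d)},s^{(d)}).
\]
By Theorem~\ref{thm:ramsey} there is a tower $u$ such that $u^{(d)}$ witnesses the Ramsey property for $t^{(d)}$, $s^{(d)}$ and $k$. Put $C:=\sh(u)$.

Given a $k$-coloring of $\fS(\alpha,C)$, extend it to all injections between the underlying sets of $A$ and $C$. There is an embedding $e\colon s^{(d)}\to u^{(d)}$ such that the coloring is constant on $e\circ\fS(\alpha,B)$. The towers $e^*u$ and $s$ have the same $d$th truncation, and hence the same shadow. So $e\in\fS(B,C)$, as required.
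\end{proof}

\subsection{The universal minimal flow and dendrites}

\begin{lemma}\label{lm:pairs}
For every $\xi\in X$ the group $\aut(\xi)$ has infinitely many orbits on $\K^2$.
\end{lemma}

\begin{proof}
A rooted tree on $\{a,b\}$ has a single node $v$. Let $t_0$ be a tower on $\{a,b\}$ with $v[0]=\{a\}$. It terminates at once, since $P_v=\{b\}$. Let $t_{n+1}$ be a tower with $v[0]=\{\infty\}$ that carries $t_n$ at $v$. The towers $t_n$ are terminating and pairwise distinct. Choose $A'_n$ deciding $t_n$ and, by (E2), an embedding $g_n\colon A'_n\to\xi$.

Suppose that $h\in\aut(\xi)$ maps $(g_n(a),g_n(b))$ to $(g_m(a),g_m(b))$. Let $Q\subseteq\K$ be a finite set containing the ranges of $h\circ g_n$ and $g_m$, and let $s$ be a tower with shadow $\xi|Q$. The pull-back of $s$ to $\{a,b\}$ equals both $t_n$ and $t_m$. Hence $n=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
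The structure $\K$ is $\omega$-categorical, being the \fra\ limit of a class with finitely many structures on each finite set. The expansion $\fS$ satisfies (E1), it satisfies (E2) by Proposition~\ref{prop:minimal}, and it has the weak Ramsey property by Corollary~\ref{cor:weak}. Theorem~\ref{thm:criterion}(i) gives (a), together with a factor map $\pi\colon M(G)\to X$ that is one-to-one over a comeager orbit $G\xi$. Theorem~\ref{thm:criterion}(ii) and Lemma~\ref{lm:pairs} give (b).

An extremely amenable subgroup of $G$ fixes a point of $X$. By Lemma~\ref{lm:pairs} it has infinitely many orbits on pairs.

Finally, strong proximality means that the orbit closure of every Radon probability measure contains a point mass. Let $\mu$ be such a measure on $M(G)$. By Proposition~\ref{prop:minimal} and the homogeneity of $\K$, suitable translates of $\pi_*\mu$ give measure arbitrarily close to $1$ to any given neighborhood of $\xi$. By compactness, the orbit closure of $\mu$ contains a measure that projects to the point mass at $\xi$. Since $\pi^{-1}(\xi)$ is a singleton, this measure is a point mass.
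\end{proof}

\begin{remark}
The class $\fS$ has only the weak form of the Ramsey property. Let $A\in\fS$ have at least two points. The edges at the node $w$ in the proof of Lemma~\ref{lm:shadow} can be numbered in several ways, which gives distinct terminating towers with shadow $A$. Extensions deciding two of them cannot be amalgamated over $A$. By Theorem~\ref{thm:BBDK}(i), no such $A$ is a Ramsey object.
\end{remark}

\begin{remark}\label{rm:dendrites}
Let $W$ be a generalized Wa\.zewski dendrite with branch points of infinitely many orders, as in \cite{Kwiatkowska}. Its homeomorphism group is transitive on the branch points of each order, and the pointwise stabilizer $V$ of two distinct branch points $a,b$ is open. The order of the median of $a$, $b$ and $g(a)$ depends only on the double coset $VgV$. Branch points of each occurring order are dense in every arc, so every such order is attained for some $g$. Hence there are infinitely many double cosets, and the group is not Roelcke precompact. In that example the infinitely many types of a pair in the generic expansion are already visible on triples of $W$. In ours, each type is visible on some finite subset of $\K$, but there is no bound on the size of these subsets.
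\end{remark}

Our relational language is infinite, with symbols of unbounded arity, and the construction does not settle the following question.

\begin{question}
Is there a homogeneous structure in a finite relational language whose automorphism group has a non-metrizable universal minimal flow with a comeager orbit?
\end{question}

\end{document}
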